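# A short renewal proof that the collision spectrum of a simple Λ-coalescent converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin, Iksanov, Marynych and Möhle proved that, in a simple non-arithmetic Λ-coalescent, the numbers of collisions of sizes 2, 3, … converge jointly without scaling. Their proof relies on the limit theorems of Kersting, Schweinsberg and Wakolbinger for the last merger. We give a short proof whose only non-elementary input is the key renewal theorem. Adding one individual to a sample of size $n$ changes the counts of small collisions with probability $O(1/n)$. This turns the first-step recursion into a renewal equation in $\log n$, which settles the finite-mean and infinite-mean cases together. We also show that the limit has full support.

## 1. The theorem

Let $\Lambda$ be a nonzero finite measure on $[0,1]$ with no atoms at $0$ and $1$. The $\Lambda$-coalescent $\Pi_n$ of Pitman [6] and Sagitov [7] starts from the partition of $[n]=\{1,\dots,n\}$ into singletons. When there are $m$ blocks, any given $k\ge2$ of them merge at rate
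$$\lambda_{m,k}=\int x^{k-2}(1-x)^{m-k}\,\Lambda(dx).$$
Such an event is a *collision of size $k$*. Let $X_{n,k}$ be the number of collisions of size $k$ in the whole history of $\Pi_n$.

The coalescent is *simple* if $\mathtt m_{-2}:=\int x^{-2}\Lambda(dx)<\infty$. In that case let $V$ have law $x^{-2}\Lambda(dx)/\mathtt m_{-2}$, and put
$$W=1-V,\qquad \mu=\mathbb E|\log W|\in(0,\infty].$$

**Theorem.** *Suppose that $\mathtt m_{-2}<\infty$ and that the law of $|\log W|$ is non-arithmetic. Let $n\to\infty$.*

**(i)** *If $\mu<\infty$, then $(X_{n,k})_{k\ge2}$ converges weakly in the product space $\mathbb R^\infty$ to a non-degenerate random vector $(X_{\infty,k})_{k\ge2}$. In fact, for every $K\ge2$, the vector $(X_{\infty,2},\dots,X_{\infty,K})$ takes every value in $\mathbb N_0^{K-1}$ with positive probability.*

**(ii)** *If $\mu=\infty$, then $X_{n,k}\to0$ in probability for every $k\ge2$.*

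*In both cases all joint moments converge.*

### Previous work

Parts (i) and (ii), without the statement about the support, are the main convergence theorem of Gnedin, Iksanov, Marynych and Möhle [2, Theorem 2.1]. Convergence of moments is stated there in a remark, with the details omitted. For beta$(3,b)$-coalescents, Möhle identified the limit as a sequence of independent Poisson variables (see [2, Section 2]). The other theorems of [2] concern scaled limits and are not treated here.

The only proof of the general theorem that I know is the one in [2]. It has two layers.

1. It imports Theorems 2 and 3 of Kersting, Schweinsberg and Wakolbinger [5]. These show that the size $L_n$ of the last collision converges in law if $\mu<\infty$ and tends to infinity in probability if $\mu=\infty$. The paper [5] covers much more general $\Lambda$. Its treatment of coalescents with dust, which include the simple ones, uses a uniform pathwise approximation of the block-counting process by means of a subordinator.

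2. For (i), it writes probabilities for the spectrum as expectations of possibly unbounded functions of $L_n$, and proves uniform integrability. This takes an auxiliary slowly varying function, an induction for a recurrence, an Abelian theorem and the de la Vallée-Poussin criterion.

### What is new

The proof below needs neither layer. It uses no limit theorem for coalescents, and it compares the coalescent with a random walk for one step only. Both convergence statements follow from a single formula, (9). The full-support statement is also new, as far as I know.

Some ingredients have precedents. Lemma 1 is a discrete-time form of [5, Lemma 7], and the overshoot estimate in Section 5 parallels [5, Proposition 9]. Deleting one individual and using exchangeability, as in Lemma 2, appears for a different purpose in the proof of [2, Lemma 4.1]. Renewal theory on the logarithmic scale gives unscaled limits for the Bernoulli sieve [3, 4], and [3, Section 5] does this through a renewal equation for the distribution. In the sieve the selected particles are discarded, whereas in the coalescent they return as one block. The new point is that Lemma 2 makes the effect of this extra block, and of the binomial fluctuations, a directly Riemann integrable error.

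## 2. Preliminaries

### Construction by rounds

Let $V_1,V_2,\dots$ be independent copies of $V$, and put $W_j=1-V_j$. In round $j$, every positive integer tosses an independent coin with success probability $V_j$. A block is *marked* if its least element has a success. All marked blocks are then merged, so a round with $k\ge2$ marked blocks is a collision of size $k$.

Since $\lambda_{m,k}=\mathtt m_{-2}\,\mathbb E[V^kW^{m-k}]$, performing the rounds at the times of a Poisson process of rate $\mathtt m_{-2}$ produces $\Pi_n$. By construction, $\Pi_n$ is the restriction of $\Pi_{n+1}$ to $[n]$. The law of $\Pi_n$ is invariant under permutations of $[n]$, because the rates do not depend on labels.

Write $N_j$ for the number of blocks after $j$ rounds. This is a non-increasing Markov chain. We write $\mathbb P_n$ and $\mathbb E_n$ when $N_0=n$.

### The key renewal theorem

We use the following form of the theorem in [1, Section XI.1].

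*Let $\xi>0$ have a non-arithmetic law with mean $\mu\le\infty$. Let $h:[0,\infty)\to\mathbb R$ be continuous, with $\sum_{i\ge0}\sup_{id\le t<(i+1)d}|h(t)|<\infty$ for some $d>0$ (so that $h$ is directly Riemann integrable). If a bounded measurable function $g$ satisfies*
$$g(t)=h(t)+\mathbb E[g(t-\xi);\,\xi\le t],\qquad t\ge0,$$
*then $g(t)\to\mu^{-1}\int_0^\infty h(s)\,ds$ as $t\to\infty$, where $1/\infty=0$.*

### Elementary bounds

If $B$ is binomial with parameters $m$ and $p$, and $L\ge1$ is an integer, then
$$\mathbb P(B\ge1)\le mp,\qquad \mathbb E|B-mp|\le\sqrt{mp},\qquad \mathbb P(B<L)\le\frac{L}{mp}.\tag{1}$$
The last bound is Markov's inequality applied to $1/(B+1)$, whose mean is $\int_0^1(1-p+pt)^m\,dt\le 1/(mp)$.

For a function $f$ on $[1,\infty)$, put
$$\|f\|=\sum_{i\ge0}\ \sup_{2^i\le x<2^{i+1}}|f(x)|.$$
For $z>0$ and a positive random variable $Z$, put
$$\psi(z)=\min(z,1/z)^{1/2},\qquad \psi_Z(x)=\mathbb E\,\psi(xZ).$$
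We have $\psi(az)\le\sqrt2\,\psi(z)$ for $1/2\le a\le2$. Summing two geometric series gives $\sum_{i\in\mathbb Z}\psi(2^iz)\le 2/(1-2^{-1/2})$ for every $z>0$. Hence
$$\|\psi_Z\|\le\sqrt2\;\mathbb E\sum_{i\ge0}\psi(2^iZ)\le10\qquad\text{for every positive random variable }Z.\tag{2}$$

## 3. Two lemmas

Fix $K\ge2$ and set
$$Y_n=(X_{n,2},\dots,X_{n,K}),\qquad q=\mathbb EV^2>0.$$
Call a collision *small* if its size is at most $K+1$. Let $T_n$ be the number of small collisions of $\Pi_n$.

**Lemma 1.** *For every $f:[1,\infty)\to[0,\infty)$ and every $n$,*
$$\mathbb E_n\sum_{j\ge0}f(N_j)\mathbf 1_{\{N_j\ge2\}}\le\frac2q\,\|f\|.$$

*Proof.* An element outside the block of $1$ joins that block in the next round with probability $q$. As $N_j-1$ is at most the number of elements outside the block of $1$, we get $\mathbb E_n(N_j-1)\le(n-1)(1-q)^j$. If $2\le m\le n<2m$, Markov's inequality gives
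$$\sum_{j\ge0}\mathbb P_n(N_j\ge m)\le\frac{n-1}{m-1}\sum_{j\ge0}(1-q)^j\le\frac2q.$$
By the strong Markov property at the first visit to $[m,2m)$, the expected number of $j$ with $N_j\in[m,2m)$ is at most $2/q$ from any starting state. Now sum over $m=2,4,8,\dots$. ∎

Let $s(m)$ be the probability that a round applied to $m$ blocks is a small collision. Given $V$, the number of marked blocks is binomial with parameters $m$ and $V$. So (1) gives
$$s(m)\le\mathbb E\min\Big(mV,\frac{K+2}{mV}\Big)\le(K+2)\,\psi_V(m).\tag{3}$$
Since $s(1)=0$, Lemma 1 and (2) yield
$$\mathbb ET_n=\mathbb E_n\sum_{j\ge0}s(N_j)\le c:=\frac{20(K+2)}q\qquad\text{for all }n.\tag{4}$$

**Lemma 2.** *With $C=(K+1)c$, we have $\mathbb P(Y_{n+1}\ne Y_n)\le C/(n+1)$ for all $n\ge1$.*

*Proof.* Consider the first collision of $\Pi_{n+1}$ that involves the element $n+1$. Earlier collisions do not involve the block $\{n+1\}$, and afterwards every block meets $[n]$. Restriction to $[n]$ therefore lowers the size of this one collision by one (deleting it if its size was $2$) and preserves the size of every other collision. So $Y_{n+1}=Y_n$ unless the first collision of $n+1$ is small.

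Each element enters its first collision as a singleton block. Hence at most $(K+1)T_{n+1}$ elements of $[n+1]$ have a small first collision. By exchangeability and (4), the element $n+1$ is one of them with probability at most $(K+1)c/(n+1)$. ∎

## 4. Proof of convergence

Fix a set $A\subset\mathbb N_0^{K-1}$ with $0\notin A$. Put $u(n)=\mathbb P(Y_n\in A)$ for $n\ge1$ and $u(0)=0$, and extend $u$ to $[0,\infty)$ by linear interpolation. Then $0\le u\le1$, and $u=0$ on $[0,1]$ because $Y_1=0$.

By Lemma 2, $|u'(x)|\le C/x$ for non-integer $x$. It follows that
$$|u(a)-u(z)|\le 2C\,\frac{|a-z|}{z}\qquad(a\ge0,\ z>0).\tag{5}$$
Indeed, if $a\ge z/2$, then $|u'|\le2C/z$ between $a$ and $z$. If $a<z/2$, the right side exceeds $1$.

Define the continuous function
$$r(x)=u(x)-\mathbb E\,u(xW),\qquad x\ge1.\tag{6}$$
We claim that $\|r\|<\infty$. Put $n=\lfloor x\rfloor$, perform one round on $n$ blocks, and write
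$$r(x)=\big[u(x)-u(n)\big]+\big[u(n)-\mathbb E_nu(N_1)\big]+\mathbb E_n\big[u(N_1)-u(xW_1)\big].\tag{7}$$

*First term.* Its absolute value is at most $C/(n+1)\le C\psi(x)$.

*Second term.* Unless the first round is a small collision, omitting it from the counts does not change $Y_n$. By the Markov property and (3), the absolute value of this term is at most
$$s(n)\le(K+2)\psi_V(n)\le\sqrt2\,(K+2)\,\psi_V(x).$$

*Third term.* Condition on $W_1=w$ and put $z=xw$. The number $B$ of unmarked blocks is binomial with parameters $n$ and $w$. We have $N_1\in\{B,B+1\}$ and $0\le z-nw\le1$. There are two cases.

- If $z<1$, then $u(z)=0$, and $u(N_1)=0$ unless $B\ge1$. So by (1),
$$\mathbb E|u(N_1)-u(z)|\le nw\le z\le\psi(z).$$
- If $z\ge1$, then (1) gives $\mathbb E|N_1-z|\le2+\sqrt{nw}\le3\sqrt z$. So by (5),
$$\mathbb E|u(N_1)-u(z)|\le 6C/\sqrt z=6C\,\psi(z).$$

Averaging over $w$ bounds the absolute value of the third term by $6C\psi_W(x)$.

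Thus
$$|r|\le C\psi+\sqrt2\,(K+2)\,\psi_V+6C\,\psi_W\qquad\text{on }[1,\infty).\tag{8}$$
Applying (2) with $Z=1$, $Z=V$ and $Z=W$ proves that $\|r\|<\infty$.

Now put $g(t)=u(e^t)$, $h(t)=r(e^t)$ and $\xi=|\log W|$. Since $u$ vanishes on $[0,1]$, equation (6) reads
$$g(t)=h(t)+\mathbb E[g(t-\xi);\,\xi\le t],\qquad t\ge0.$$
The bound $\|r\|<\infty$ is the summability hypothesis of the key renewal theorem, with $d=\log2$. Therefore
$$\lim_{n\to\infty}\mathbb P(Y_n\in A)=\frac1\mu\int_1^\infty r(x)\,\frac{dx}x.\tag{9}$$

If $\mu=\infty$, take $A=\mathbb N_0^{K-1}\setminus\{0\}$. Then (9) says that $\mathbb P(Y_n\ne0)\to0$. As $K$ is arbitrary, this proves (ii).

If $\mu<\infty$, then (9) shows that $\mathbb P(Y_n=y)$ converges for every $y\in\mathbb N_0^{K-1}$; for $y=0$, pass to the complement. The sequence $(Y_n)$ is tight by (4), so it converges in law. The limit laws for different $K$ are consistent, and so they define a random vector $(X_{\infty,k})_{k\ge2}$. Weak convergence in $\mathbb R^\infty$ is equivalent to convergence of the finite-dimensional distributions. This proves the convergence in (i).

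## 5. Non-degeneracy and moments

### Full support

Assume $\mu<\infty$. Fix $y=(y_2,\dots,y_K)\in\mathbb N_0^{K-1}$ and put
$$L=K+1+\sum_{k=2}^K(k-1)y_k.$$
Then $\mathbb P(Y_m=y)>0$ for every $m\ge L$. Indeed, the coalescent may first make $y_k$ collisions of size $k$ for each $k\le K$, and then merge all the remaining blocks, of which there are at least $K+1$. Each of these steps has positive probability because $0<V<1$.

Call a round *bad* if it is a small collision or leaves fewer than $L$ blocks. By (1) and (3), a round applied to $m$ blocks is bad with probability at most $b(m)$, where
$$b(x)=(K+2)\,\psi_V(x)+\mathbb E\min\Big(1,\frac L{xW}\Big).$$
For $0<w<1$ we have
$$\sum_{i\ge0}\min\Big(1,\frac{L}{2^iw}\Big)\le 3+\log_2\frac Lw.$$
Together with (2) and $\mu<\infty$, this gives $\|b\|<\infty$. We can therefore choose a power of two $M>L$ such that $\|b\mathbf 1_{[M,\infty)}\|\le q/4$.

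Let $n\ge M$. By Lemma 1, the expected number of bad rounds that start with at least $M$ blocks is at most $1/2$. So with probability at least $1/2$, the first value of $N_j$ below $M$ lies in $[L,M)$ and is reached without any small collision. The strong Markov property at that time gives
$$\mathbb P(Y_n=y)\ge\frac12\min_{L\le m<M}\mathbb P(Y_m=y)>0.$$
The right side does not depend on $n$, so the limit law gives positive mass to $y$. In particular, no $X_{\infty,k}$ is constant.

### Moments

Choose an integer $\ell\ge2c$. By (4), $\mathbb P(T_n\ge\ell)\le1/2$ for all $n$. Applying the strong Markov property after every $\ell$ small collisions gives
$$\mathbb P(T_n\ge j\ell)\le2^{-j}\qquad\text{for all }n,j\ge1.$$
Every coordinate of $Y_n$ is at most $T_n$. Hence every product of nonnegative powers of these coordinates is uniformly integrable, and all joint moments converge in both cases. This completes the proof of the theorem. ∎

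## References

Statement numbers in [2], [3] and [5] refer to the arXiv versions.

[1] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[2] A. Gnedin, A. Iksanov, A. Marynych and M. Möhle, The collision spectrum of Λ-coalescents, *Ann. Appl. Probab.* 28 (2018), 3857–3883. arXiv:1708.03938.

[3] A. Gnedin, A. Iksanov, P. Negadajlov and U. Rösler, The Bernoulli sieve revisited, *Ann. Appl. Probab.* 19 (2009), 1634–1655. arXiv:0801.4725.

[4] A. Gnedin, A. Iksanov and U. Rösler, Small parts in the Bernoulli sieve, 2008. arXiv:0804.3052.

[5] G. Kersting, J. Schweinsberg and A. Wakolbinger, The size of the last merger and time reversal in Λ-coalescents, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018), 1527–1555. arXiv:1701.00549.

[6] J. Pitman, Coalescents with multiple collisions, *Ann. Probab.* 27 (1999), 1870–1902.

[7] S. Sagitov, The general coalescent with asynchronous mergers of ancestral lines, *J. Appl. Probab.* 36 (1999), 1116–1125.
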